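# The price of anarchy of proportional allocation with correlated values is (1+√n)/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Kelly's proportional allocation mechanism, which is a Tullock contest for a divisible resource, each bidder pays her bid and receives a share proportional to it. Pure Nash equilibria have price of anarchy 4/3. Caragiannis and Voudouris asked what the price of anarchy is when valuations are correlated, and whether 4/3 remains the answer for coarse correlated equilibria and for Bayes–Nash equilibria with independent valuations. We answer both questions. With correlated concave valuations and $n\ge9$ bidders, the price of anarchy is exactly $(1+\sqrt n)/2$. The bound 4/3 extends to correlated equilibria, but it fails for coarse correlated equilibria and for independent valuations. In these last two settings we also improve the known upper bound of 2.

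## 1. Introduction

One unit of a divisible resource is shared among $n$ bidders. Bidder $i$ pays her bid $b_i\ge0$, receives the share $x_i=b_i/\sum_jb_j$, and has utility $v_i(x_i)-b_i$, where $v_i$ is concave [K]. The price of anarchy (PoA) is the supremum of the ratio of optimal expected welfare to equilibrium expected welfare.

### Previous results

Johari and Tsitsiklis [JT] proved that the PoA of pure Nash equilibria is exactly $4/3$. For coarse correlated equilibria, and for Bayes–Nash equilibria with independent valuations, Syrgkanis and Tardos [ST] proved the upper bound $2+\sqrt3$. Caragiannis and Voudouris [CV] improved it to $2$ and showed that their form of smoothness argument cannot do better. Christodoulou, Sgouritsa and Tang [CST] extended the bound 2 to subadditive valuations over several resources, and proved it tight for that larger class.

To our knowledge, 2 is still the best bound for one resource and concave valuations, and the following questions from the last section of [CV] have remained open.

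1. What is the PoA when valuations are correlated? Neither a constant upper bound nor a super-constant lower bound was known.
2. Is $4/3$ also the PoA of coarse correlated equilibria, and of Bayes–Nash equilibria with independent valuations? The example in [CV] that exceeds $4/3$, with ratio about $1.398$, concerns the broader class of coarse correlated *Bayesian* equilibria.

### New results

**Theorem 1.** For every $n\ge9$, the PoA of Bayes–Nash equilibria with $n$ bidders and arbitrarily correlated concave valuations is exactly
$$\frac{1+\sqrt n}{2}.$$
The lower bound holds for every $n\ge2$, with linear valuations and a symmetric prior of finite support. The upper bound allows bidders to observe arbitrary additional signals.

By contrast, a single-item first-price auction has PoA at most $e/(e-1)$ under any correlation [ST]. The polynomial lower bounds for correlated valuations in [BR, FFGL] use many items.

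**Theorem 2.** With any number of bidders, the following bounds hold.

| Equilibrium concept | Previously known | This paper |
|---|---|---|
| (a) Correlated equilibria, complete information | $[4/3,\ 2]$ | exactly $4/3$ |
| (b) Bayes–Nash, independent types | $[4/3,\ 2]$ | $\left[\frac{415}{302},\ \frac{4e-4}{3e-4}\right]\approx[1.374,\ 1.654]$ |
| (c) Coarse correlated, complete information | $[4/3,\ 2]$ | $\left[1.431,\ \frac{23+10\sqrt5}{29}\right]\approx[1.431,\ 1.564]$ |

Thus the answer to the second question is no in both cases. We do not determine the exact constants in (b) and (c). For $n\le8$ in Theorem 1, adding bidders with zero valuations gives the upper bound 2, but we do not determine the exact value.

### Method

A related linearization appears in Levy, Weinberg and Zhou's analysis of a market for blockspace [LWZ]. Their miners play a Tullock contest in which the prize is a nonlinear function of the share won. They observe that the prize is locally affine and that its intercept does not affect incentives, so the first-order conditions of a *linear* contest apply. To control large deviations, they work with shares, cover a concave curve by a line, and optimize out the remaining variable.

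Linearization also underlies [JT], but, as [CV] point out, that reduction breaks down when shares are random. We linearize separately in each realized state and add a multiple of the first-order condition. The multiplier depends only on what the bidder knows, so the added term has nonpositive mean. For Theorem 1 we first split each valuation into capped linear pieces, each of which is an ordinary linear contest below its cap. Using multipliers to certify PoA bounds follows the duality viewpoint of [NR].

## 2. Model and first-order condition

Valuations $v:[0,1]\to\mathbb R_{\ge0}$ are continuous, concave and nondecreasing. We assume $v(0)=0$, since subtracting $v(0)$ preserves equilibria and can only increase the welfare ratio. Write
$$B=\sum_jb_j,\qquad \Gamma_i=B-b_i,\qquad x_i=b_i/B,\qquad u_i=v_i(x_i)-b_i,$$
with $0/0=0$.

Bidder $i$ observes a type $\theta_i$. It determines $v_i$ and may contain other signals and private randomness. In a *Bayes–Nash equilibrium*, $b_i$ is a function of $\theta_i$ that almost surely maximizes her expected utility given $\theta_i$. A *correlated equilibrium* is the special case of deterministic valuations. A *coarse correlated equilibrium* is, for deterministic valuations, a distribution of bid profiles under which nobody gains in expectation by switching to a fixed bid.

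Let $x^*$ be an optimal allocation for the realized valuations, with $\sum_i x_i^*=1$. Put $W=\mathbb E\sum_i v_i(x_i)$ and $\mathrm{OPT}=\mathbb E\sum_i v_i(x_i^*)$, and assume $0<\mathrm{OPT}<\infty$. Bidding zero gives utility zero, so $\mathbb EB\le W\le \mathrm{OPT}$ in equilibrium. A bidder with $v\equiv0$ bids zero.

Let $v'_+$ and $v'_-$ be the one-sided derivatives, with $v'_+(1)=0$.

**Lemma 3.** Let $v\not\equiv0$, and let $b$ be a best response to a random opposing total $\Gamma\ge0$. Then $B=b+\Gamma>0$ almost surely. Moreover, there is $\beta\in[0,1]$, with $\beta=0$ if $b=0$, such that
$$g=(1-\beta)v'_+(x)+\beta v'_-(x),\qquad m=\frac{g(1-x)}{B}$$
satisfy $\mathbb Em\le1$, with equality if $b>0$.

*Proof.* The map $y\mapsto v(y/(y+\Gamma))$ is concave on $y>0$ and takes values in $[0,v(1)]$.

If $b=0$, then $\Gamma>0$ almost surely, since otherwise a tiny bid is profitable. By monotone convergence, the right derivative of expected utility at zero is $\mathbb E[v'_+(0)/\Gamma]-1$. This must be nonpositive.

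If $b>0$, difference quotients near $b$ are uniformly bounded. The one-sided derivatives of expected utility are therefore $\mathbb E[v'_\pm(x)(1-x)/B]-1$. Zero lies between them, which gives $\beta$. ∎

## 3. Correlated valuations: proof of Theorem 1

Put
$$s=\sqrt n,\qquad k=s+1,\qquad S=sk=n-1+k,\qquad D=(s-1)(2s+3).$$
Then
$$n-1+k^2=2S,\qquad (n-1)(S-1+k^2)=SD.\tag{1}$$

### 3.1 The lower bound

Fix $N\ge3$. Draw a state $j\in\{0,\dots,N-1\}$ with probability proportional to $k^{-j}$. One uniformly random bidder gets level $j+1$, and all others get level $j$. A bidder of level $j$ has valuation $a_jx$, where
$$a_0=\frac{S^2}{S-1},\qquad a_j=\frac{k^jS^2}{D}\quad(1\le j<N),\qquad a_N=\frac{k^{N-1}S^2}{n-1}.$$
These values increase strictly with $j$, because $n-1<D<k(S-1)$. So observing one's level is the same as observing one's valuation.

We claim that bidding $k^j$ at level $j$ is an equilibrium. Utility is concave in one's own bid, so it suffices to show that $\mathbb E[\Gamma/B^2\mid\text{level }j]=1/a_j$.

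The total bid in state $j$ is $Sk^j$. Levels $0$ and $N$ each occur in only one state, and the condition is immediate for them. A bidder of any other level $j$ is in state $j$ or state $j-1$ with odds $(n-1):k$. Hence
$$\mathbb E\left[\frac{\Gamma}{B^2}\,\middle|\,\text{level }j\right]
=\frac{n-1}{S}\cdot\frac{S-1}{S^2k^j}+\frac kS\cdot\frac{n-1}{S^2k^{j-1}}
=\frac{D}{S^2k^j},$$
by (1). This proves the claim.

In a state $1\le j\le N-2$, the optimal welfare is $ka_j$ and the equilibrium welfare is $a_j(n-1+k^2)/S=2a_j$. Weighted by $k^{-j}$, these contribute $kS^2/D$ and $2S^2/D$. The weighted contributions of the two remaining states do not depend on $N$. Therefore $\mathrm{OPT}/W\to k/2$ as $N\to\infty$.

### 3.2 A pointwise inequality for capped linear valuations

From now on $s\ge3$. Define
$$r=\frac2k,\qquad \kappa=\frac S{n-2},\qquad \tau=\frac D{S^2},\qquad H=D\kappa\tau .$$
Direct substitution gives
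$$D\kappa-2S=\kappa k,\qquad 0<\kappa-1=\frac{s+2}{n-2}\le\frac57,\qquad (1-r)\kappa\tau\ge\frac1S,\tag{2}$$
$$c_0:=\frac{\kappa\tau}{1-r}=\frac{2s+3}{s(n-2)}\le\frac37,\qquad
\frac{D\kappa}{1-r}=k^2\,\frac{s(2s+3)}{n-2}\le4k^2.\tag{3}$$

The next lemma concerns the valuation $a\min(x,c)$.

**Lemma 4.** Let $a\ge0$, $c\in(0,1]$, $B>0$, $x,z\in[0,1]$ and $b=xB$. Let $\chi\in[0,1]$, with $\chi=1$ if $x<c$ and $\chi=0$ if $x>c$. Put $h=\min\{H,\ D(1-r)c\}$. Then
$$
\begin{aligned}
&Da\big(\min(x,c)-r\min(z,c)\big)+\big(1+(k^2-1)z\big)B-2Sb\\
&\qquad+(ha-D\kappa b)\left(\frac{a\chi(1-x)}B-1\right)\ \ge\ 0.
\end{aligned}\tag{4}
$$

*Proof.* Set
$$t=a/B,\qquad w=\kappa(1-x),\qquad \varphi=Dx(w-1),\qquad P(z)=1+\kappa kx+(k^2-1)z.$$
The left side of (4) is affine in $\chi$. So it suffices to treat $\chi=0$ with $x\ge c$, and $\chi=1$ with $x\le c$.

In the first case, by (2), the left side divided by $B$ is at least $D(1-r)ct-ht+P(z)>0$.

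In the second case, the left side is affine in $z$ on $[0,c]$ and increasing on $[c,1]$. We may thus assume $z\in\{0,c\}$. Divided by $B$, the left side equals
$$Q_h(z):=h(1-x)t^2-(h+Drz+\varphi)t+P(z).$$

**Step 1: $Q_H(z)\ge0$ for all $x,z\in[0,1]$ and $t\ge0$.**

Since $Q_H$ is affine in $z$, take $z\in\{0,1\}$. Let $x_0=1/S$ if $z=0$, and $x_0=1/s$ if $z=1$. These are the two shares that occur in Section 3.1. In both cases,
$$x_0\big(\kappa(1-x_0)+1\big)=\kappa\tau+rz,\qquad
x_0\big(\kappa(1-x_0)-1\big)=\frac{\kappa k}{S^2},\qquad
x_0^2=\frac{1+(k^2-1)z}{S^2}.$$
Put $y=\tau t$, $\xi=x-x_0$, $\zeta=y-x_0$ and $p=\kappa x_0$. Comparing coefficients of powers of $y$, and using these identities, gives
$$
\begin{aligned}
\frac{Q_H(z)}{S^2}
&=wy^2-\big(\kappa\tau+rz+x(w-1)\big)y+\frac{P(z)}{S^2}\\
&=w\zeta^2+(1-w-p)\xi\zeta+p\xi^2 .
\end{aligned}\tag{5}
$$

Suppose first that $1-w-p\le0$. We have $p\le\kappa/s<1$. We also have
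$$\sqrt w\le\sqrt\kappa\le1+\sqrt{\kappa/S}\le1+\sqrt p,$$
where the middle inequality is equivalent to $s+1\le2\sqrt{s^2-2}$. Thus $|\sqrt w-\sqrt p|\le1$, so $0\le w+p-1\le2\sqrt{wp}$. The form (5) is then positive semidefinite.

Now suppose that $1-w-p>0$. Since $1-w-p=1-\kappa+\kappa\xi\le\kappa\xi$, we have $\xi>0$. Since $\zeta\ge-x_0$, the middle term of the form (5) is at least $-\kappa x_0\xi^2=-p\xi^2$. Again (5) is nonnegative.

This proves the lemma when $h=H$.

**Step 2: $h=D(1-r)c<H$.** Put $\rho=h/H=c/c_0<1$.

If $\varphi\le0$, then $z/\rho\le c_0<1$ and Step 1 give
$$Q_h(z)=\rho\,Q_H(z/\rho)+(1-\rho)\big(P(0)-\varphi t\big)\ge0.$$
So assume $\varphi>0$, and hence $w>1$. It suffices to prove the discriminant inequality
$$\frac{(h+Drz+\varphi)^2}{4h(1-x)}\le P(z)\qquad\text{for }z\in\{0,c\}.\tag{6}$$

*The case $z=0$.* We have $x(w-1)\le(\kappa-1)^2/(4\kappa)$ and $w-1\le\kappa-1$. Hence
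$$x(w-1)^2\le\frac{(\kappa-1)^3}{4\kappa}=\frac{(s+2)^3}{4S(n-2)^2}\le\frac{125}{196\,S}.$$
With $x\le c$ and (2), this gives $\varphi^2\le D^2c/S\le hH$. Therefore
$$\frac{(H+\varphi)^2}{H}-\frac{(h+\varphi)^2}{h}=(H-h)\left(1-\frac{\varphi^2}{hH}\right)\ge0 .$$
Step 1 holds for every $t\ge0$, so $(H+\varphi)^2/H\le4(1-x)P(0)$. This proves (6).

*The case $z=c$.* Here $h+Drc=Dc$. Put $L=c+x(w-1)$, so that $L\le cw$. By (3), the left side of (6) is
$$\frac{D\kappa}{4(1-r)}\cdot\frac{L^2}{cw}\le k^2L.$$
Finally, the identity $k^2(\kappa-1)-\kappa k=2\kappa k/s$ gives
$$P(c)-k^2L=1-c-\kappa\left(\frac{2kx}{s}-k^2x^2\right)\ge1-c-\frac\kappa n\ge1-\frac37-\frac4{21}>0.\qquad∎$$

### 3.3 The upper bound

**Lemma 5.** Let $b$ be a best response for $v$ against a random $\Gamma$ of finite mean. Let $Z\in[0,1]$ be a random variable, arbitrarily correlated with $\Gamma$. Then
$$D\,\mathbb E[v(x)-rv(Z)]+R\ge0,\qquad\text{where } R=\mathbb E\big[(1+(k^2-1)Z)B\big]-2Sb.$$

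*Proof.* The case $v\equiv0$ is trivial. Otherwise write
$$v(y)=\int_{(0,1]}\min(y,c)\,d\nu(c),$$
where $\nu$ is the nonnegative measure with $\nu((y,1])=v'_+(y)$. With $\beta$ from Lemma 3, define
$$\chi_c=\mathbf 1_{x<c}+\beta\mathbf 1_{x=c},\qquad
M(c)=\mathbb E\frac{\chi_c(1-x)}B,\qquad
J(c)=D\,\mathbb E[\min(x,c)-r\min(Z,c)].$$
Then $\int M\,d\nu=\mathbb Em$ and $\int J\,d\nu=D\,\mathbb E[v(x)-rv(Z)]$. Each $M(c)$ is finite: it is at most $1/b$ if $b>0$, and at most $1/v'_+(0)$ if $b=0$.

We claim that $J(c)+RM(c)\ge0$ for every $c$. If $M(c)=0$, then $x\ge c$ almost surely, so $J(c)\ge0$. If $M(c)>0$, take expectations in (4) with $a=1/M(c)$. The factor $ha-D\kappa b$ is deterministic, so the last term has mean zero. What remains is $J(c)/M(c)+R\ge0$.

Integrating the claim against $\nu$ gives
$$D\,\mathbb E[v(x)-rv(Z)]+R\,\mathbb Em\ge0.$$
If $b>0$, then $\mathbb Em=1$. If $b=0$, then $R\ge0$ and $\mathbb Em\le1$. In both cases $R\,\mathbb Em\le R$. ∎

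Apply Lemma 5 to each bidder $i$, conditionally on $\theta_i$, with $Z=x_i^*$. Take expectations and sum over $i$. Since $\sum_i x_i^*=1$, we obtain
$$D\,(W-r\,\mathrm{OPT})+(n+k^2-1-2S)\,\mathbb EB\ge0.$$
The coefficient of $\mathbb EB$ is zero by (1). Hence $\mathrm{OPT}/W\le1/r=(1+\sqrt n)/2$, and Theorem 1 is proved. ∎

## 4. Correlated equilibria: proof of Theorem 2(a)

Auxiliary notation from Section 3 is no longer in force. For $z,\eta\in[0,1]$, put
$$\omega(z,\eta)=\frac{(z-\eta)^2}{z(1-\eta)}\ \text{ if } z>\eta,\qquad \omega(z,\eta)=0\ \text{ otherwise}.$$
Since $z-\eta\le z(1-\eta)$, we have $\omega\le(z-\eta)_+$.

**Lemma 6.** Let $z\in(0,1]$, $\eta\in[0,1]$ and $\sigma>0$. Consider bids with $B=b+\Gamma>0$. Let $g\ge0$ be a supergradient of $v$ at $x=b/B$, and let $m=g(1-x)/B$. Then
$$u+\eta b+\sigma\Gamma+\left(\frac{zv(z)}{4\sigma}-(1-\eta)b\right)(m-1)\ \ge\ \left(1-\frac z{4\sigma}-\frac{\omega(z,\eta)}4\right)v(z).\tag{7}$$

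*Proof.* If $v(z)=0$, then $v\equiv0$ and the left side is $\sigma\Gamma\ge0$. Otherwise rescale values and bids so that $v(z)=1$.

Put $\alpha=v(x)-gx\ge0$ and $y=gz$. The supporting line at $x$ lies above $v$, so $\alpha+y\ge1$. Using $bm=gx(1-x)$, the left side of (7) plus $z/(4\sigma)$ equals
$$\alpha+y\,\frac{x(\eta+(1-\eta)x)}z+(1-x)\left(\sigma B+\frac y{4\sigma B}\right).$$
The last bracket is at least $\sqrt y$. Let $y_0=\min(y,1)$. Then $\alpha\ge1-y_0$ and $y,\sqrt y\ge y_0$. So the expression is at least
$$1+y_0\,\frac{(1-\eta)x^2-(z-\eta)x}{z}\ge1-\frac{\omega(z,\eta)}4.\qquad∎$$

At a best response, Lemma 3 shows that the term containing $m-1$ has nonpositive mean. Thus every best response satisfies
$$\mathbb Eu+\eta b+\sigma\,\mathbb E\Gamma\ge\left(1-\frac z{4\sigma}-\frac{\omega(z,\eta)}4\right)v(z).\tag{8}$$

In a correlated equilibrium, $x^*$ is deterministic. Apply (8) conditionally on $\theta_i$, with $z=\eta=\sigma=x_i^*$. This gives
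$$\mathbb Eu_i+x_i^*\,\mathbb EB\ge\tfrac34v_i(x_i^*),$$
which also holds when $x_i^*=0$. Summing gives $W\ge\frac34\mathrm{OPT}$. The pure equilibria of [JT] show that this is tight. ∎

## 5. Independent types: proof of Theorem 2(b)

### 5.1 The lower bound

With probability $2/3$, bidder 1 has valuation $4x$ and bids 1. Otherwise she has valuation zero and bids zero. Bidder 2 always bids $1/5$, and $N\ge4$ further bidders always bid $4/(5N)$ each. Bidder 1 faces a total of 1, so she is best responding.

Here $\mathbb E[1/B]=2/3$ and $\mathbb E[1/B^2]=1/2$. Give each bidder with constant bid $b$ the linear valuation of slope $1/(2/3-b/2)$. Her first-order condition then holds, so the profile is an equilibrium. Her expected value is $b/(1-3b/4)$. Thus, as $N\to\infty$,
$$W\to\frac43+\frac4{17}+\frac45=\frac{604}{255},\qquad
\mathrm{OPT}=\frac23\cdot4+\frac13\cdot\frac{30}{17}=\frac{830}{255}.$$
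The ratio tends to $415/302>4/3$.

### 5.2 The upper bound

Put $K=e/(e-1)\in(1,2)$ and define, on $[0,1]\times[0,1/K]$,
$$\sigma(z,\eta)=\frac{z}{K-\omega(z,\eta)}.$$
This function is jointly convex. Indeed, it is continuous, and for $z>0$ its epigraph is given by the convex conditions
$$\sigma>0,\qquad \frac{z^2}{\sigma}+\frac{(z-\eta)_+^2}{1-\eta}\le Kz.$$
It is also differentiable with bounded gradient. This follows because $\omega$ is differentiable with bounded gradient for $z>0$, and $\sigma=z/K+O(z^2)$ as $z\to0$.

The next proof uses the reduction to priority rules familiar from Border's theorem [B].

**Lemma 7.** Let types be independent, and let $X$ be any allocation rule with $\sum_iX_i=1$. Put $z_i=\mathbb E[X_i\mid\theta_i]$ and $p_i=\mathbb Ez_i$. Then
$$\Psi(X):=\sum_i\mathbb E\,\sigma(z_i,p_i/K)\le1.$$

*Proof.* Define the scores
$$h_i(\theta_i)=\partial_z\sigma(z_i,p_i/K)+\tfrac1K\,\mathbb E\,\partial_\eta\sigma(z_i,p_i/K).$$
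By convexity, every rule $X'$ satisfies $\Psi(X')\ge\Psi(X)+\mathbb E\sum_ih_i(X'_i-X_i)$.

Add independent uniform noise from $[0,\varepsilon]$ to each score, regarding the noise as part of the type. Let $X'$ give everything to the highest noisy score. Then $\Psi(X')\ge\Psi(X)-\varepsilon$. So it suffices to treat rules that select the largest of independent scores with continuous distribution functions $F_i$.

For such a rule, bidder $i$'s interim share is a nondecreasing function $z_i(f)$ of her score quantile $f$, which is uniform on $[0,1]$. The product $\prod_jF_j$, evaluated at the largest score, is also uniform. It equals $fz_i(f)$ when $i$ wins with quantile $f$. Let $G(y)=1/(K-y_+)$, which is convex and nondecreasing on $(-\infty,1]$. Then
$$\sum_i\int_0^1z_i(f)\,G\big(fz_i(f)\big)\,df=\int_0^1G(y)\,dy=\ln\frac K{K-1}=1.\tag{9}$$

Fix $i$ and drop the index. Let $A(f)=\int_f^1z\ge(1-f)z(f)$. Writing $G'$ for the right derivative,
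$$G(fz)\ge G(z-A)\ge G(z-p/2)+G'(z-p/2)\,(p/2-A).$$
Both $G'(z-p/2)$ and $p/2-A$ are nondecreasing in $f$. Also $\int_0^1z\,(p/2-A)\,df=0$, because $\int_0^1 zA\,df=p^2/2$. By Chebyshev's integral inequality for the measure $z\,df$, the last term has nonnegative integral against that measure. Hence
$$\int_0^1zG(fz)\,df\ge\int_0^1zG(z-p/2)\,df\ge\int_0^1\sigma(z,p/K)\,df.$$
The second step uses $\omega(z,p/K)\le(z-p/K)_+\le(z-p/2)_+$. Sum over $i$ and apply (9). ∎

Now take $X=x^*$, $\eta_i=p_i/K$ and $\sigma_i=\mathbb E\,\sigma(z_i,\eta_i)$. Since $\sigma(z,\eta)\ge z/K$, we have $\sigma_i\ge\eta_i$.

Apply (8) conditionally on $\theta_i$, with parameters $z_i$, $\eta_i$ and $\sigma(z_i,\eta_i)$. Its right side is $(1-K/4)v_i(z_i)$, and this bound is trivial when $z_i=0$. Independence gives $\mathbb E[\Gamma_i\mid\theta_i]=\mathbb E\Gamma_i$. Taking expectations and using Jensen's inequality,
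$$\mathbb Eu_i+\sigma_i\mathbb EB\ \ge\ \mathbb Eu_i+\eta_i\mathbb Eb_i+\sigma_i\mathbb E\Gamma_i\ \ge\ (1-K/4)\,\mathbb Ev_i(x_i^*).$$
Lemma 7 gives $\sum_i\sigma_i\le1$. Summing over $i$,
$$W\ge\left(1-\frac K4\right)\mathrm{OPT}=\frac{3e-4}{4e-4}\,\mathrm{OPT}.\qquad∎$$

## 6. Coarse correlated equilibria: proof of Theorem 2(c)

### 6.1 The lower bound

Bidder 1 has valuation $x$. Each of $N=1000$ small bidders has valuation $\frac1{4N}\min(1,Nx/0.575)$. Consider the following distribution of bids.

- With probability $0.92$, bidder 1 bids $0.17$ and each small bidder bids $0.23/N$. The shares are $0.425$ and $0.575/N$.
- With probability $0.08$, the bids total $\varepsilon$. They give bidder 1 the share $0.94825$ and each small bidder the share $0.05175/N$.

As $\varepsilon\to0$, bidder 1's expected utility tends to $0.92\cdot0.255+0.08\cdot0.94825=0.31046$. A fixed bid $y$ gives her at most
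$$0.08+\frac{0.92\,y}{y+0.23}-y\le0.31.$$

A small bidder's expected utility, multiplied by $N$, tends to $0.92\cdot0.02+0.08\cdot0.0225=0.0202$. Put $y_0=0.575\,(0.4-0.23/N)$. On the same scale, a fixed bid $y/N$ gives her at most
$$0.02+0.23\min(1,y/y_0)-y\le0.25-y_0<0.02014.$$

So the distribution is a coarse correlated equilibrium for small $\varepsilon$. Its welfare is
$$0.92\cdot0.675+0.08\cdot0.97075=0.69866,$$
while $\mathrm{OPT}\ge1$. The ratio exceeds $1.431$.

The incentive inequalities have uniform slack, so the valuations can be made smooth and strictly concave. The example also shows that non-pure coarse correlated equilibria exist, which answers another question of [CV].

### 6.2 The upper bound

Let $d=5\sqrt5-11=0.18033\ldots$. Differentiation gives
$$d=\max_{q>1}\frac{2(q-1)^2}{q(q+1)^2},\tag{10}$$
with the maximum at $q=2+\sqrt5$.

**Lemma 8.** Let $\Gamma>0$, $x\in[0,1)$, $B=\Gamma/(1-x)$ and $x'=d/(d+\Gamma)$.

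1. If $\frac12\le\zeta\le1$, then $(2x'-x)/\zeta+(x+\zeta)B\ge1$.
2. If $0<x<\frac12$, then $(2x'-x)/x+(x+\frac12)B\ge1$.

*Proof.* (1) Put $\gamma=\Gamma/d$, $q=(1-x)/(d\zeta)$ and $L=x+\zeta=1+\zeta(1-dq)$. The claim is equivalent to
$$L(1-\gamma/q)(1+\gamma)\le2.$$
If $q\le1$, this follows from $L\le2$. If $q>1$, maximizing over $\gamma$ shows that it suffices to prove $L\le8q/(1+q)^2$.

If $dq\le1$, then $L\le2-dq\le8q/(1+q)^2$ by (10).

If $dq>1$, then $q>5$ and $L\le(3-dq)/2$. It suffices to show that $dq+16q/(1+q)^2\ge3$. Since $d>9/50$, this follows from
$$(9q-150)(1+q)^2+800q=q\big((3q-22)^2+25\big)-150\ge0.$$
The last inequality is clear for $q\ge6$. For $5<q<6$ it follows from $(3q-22)^2\ge16$.

(2) Put $h=(x+\frac12)/(1-x)\in(\frac12,2)$, so that $x=(h-\frac12)/(h+1)$. We need $2x'/x+h\Gamma\ge2$. Since $x'\ge0.18/(0.18+\Gamma)$, the AM–GM inequality gives
$$2x'/x+h\Gamma\ge2\sqrt{0.36\,h/x}-0.18\,h.$$
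The right side is at least 2, because
$$
\begin{aligned}
1.44\,h(h+1)-(h-\tfrac12)(2+0.18h)^2&=2-2.2h+0.7362h^2-0.0324h^3\\
&\ge2-2.2h+0.67h^2>0.\qquad∎
\end{aligned}
$$

We now show that in a coarse correlated equilibrium, every bidder satisfies
$$\mathbb Eu+z\,\mathbb EB\ge(1-2d)\,v(z)\qquad\text{for all }z\in[0,1].\tag{11}$$
This is trivial if $v(z)=0$. Otherwise rescale values and bids so that $v(z)=1$. Extend $v$ as a constant beyond 1. Then $v(y)\ge\min(1,y/z)$ for all $y\ge0$.

**Case $z\le\frac12$.** Consider the fixed bid $2d$. It wins the share $\hat x=2d/(2d+\Gamma)$. By AM–GM,
$$\hat x/z+z\Gamma\ge2\sqrt{2d}-2dz\ge2\sqrt{2d}-d>1.$$
Thus $v(\hat x)+z\Gamma\ge1$ in every state. The equilibrium condition $\mathbb Eu\ge\mathbb Ev(\hat x)-2d$ gives (11).

**Case $z>\frac12$.** Consider the fixed bid $d$, which wins $x'=d/(d+\Gamma)$. Using its equilibrium condition with weight two gives
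$$\mathbb Eu\ge\mathbb E[2v(x')-2d-u].$$
Since $b=xB$, it suffices to prove that in every state
$$2v(x')-v(x)+(x+z)B\ge1.\tag{12}$$
If $\Gamma=0$, then $x'=1$ and (12) is clear. Otherwise put $y=2x'-x$.

If $y\ge0$, concavity gives $2v(x')-v(x)\ge v(y)\ge\min(1,y/z)$. Then (12) follows from Lemma 8(1) with $\zeta=z$.

If $y<0$, then $x'<x$, so $v(x')\ge x'v(x)/x$. Also $v(x)/x\le1/\min(x,z)$. Therefore
$$2v(x')-v(x)\ge y\,\frac{v(x)}x\ge\frac y{\min(x,z)}.$$
If $x\ge\frac12$, then (12) follows from Lemma 8(1) with $\zeta=\min(x,z)$. If $x<\frac12$, it follows from Lemma 8(2).

This proves (11). Summing it over the bidders with $z=x_i^*$ gives
$$W\ge(1-2d)\,\mathrm{OPT}=(23-10\sqrt5)\,\mathrm{OPT}.$$
The PoA is therefore at most $(23+10\sqrt5)/29$. ∎
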